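\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\date{}
\begin{center}
{\Large\bf Deterministic generation of hybrid entanglement between a mirror and a trapped ion through a lossy link}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We present a scheme that entangles the vibration of a trapped ion with a distant moving mirror, with probability one, through an optical link of any transmissivity $\eta>0$. Single photons emitted by an auxiliary ion kick the mirror. Each detected photon yields an ion-controlled displacement of random but known sign, while a photon lost in the link has no effect. The amplitude thus performs a random walk, which is stopped when its modulus reaches a chosen value $\beta$. With fast loading of the cavity and lossless detection at the mirror, the outcome is exactly the {\it hybrid entangled state} $(|0\rangle|\alpha\rangle+|1\rangle|-\alpha\rangle)/\sqrt2$ with $|\alpha|\geq\beta$, for any single-photon coupling and any cavity decay rate. The mean number of photons is quadratic in $\beta$. We prove a lower bound on this number for all adaptive protocols that load the cavity in the same way, with arbitrary states of light, and we show that it is attained asymptotically, including the constant. We also bound the effects of temperature, heating and inefficient detection.
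\end{abstract}

\section{Introduction}

Cavity optomechanics \cite{aspelmeyer14} and ion trapping \cite{leibfried03} give quantum control over the motion of objects whose masses differ by many orders of magnitude. Since both systems couple to light, one may try to entangle them at a distance. A natural target is the hybrid entangled state \cite{kreis12}
\begin{equation}
|\Psi_\alpha\rangle=\frac{1}{\sqrt2}\bigl(|0\rangle_v|\alpha\rangle_m+|1\rangle_v|-\alpha\rangle_m\bigr),\label{target}
\end{equation}
which pairs Fock states of the ionic vibration with coherent states of the mirror. Corr\^ea and Vidiella-Barranco \cite{correa16} proposed generating states of this type by interfering the fields that leak from two cavities and waiting for a click. Their scheme is probabilistic, and it needs a cavity decay rate $\Gamma$ much smaller than the mechanical frequency $\Omega$. Its amplitude, up to a common displacement, is that due to one photon: $|\alpha|=\kappa\equiv g/\Omega$, where $g$ is the single-photon coupling.

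Related schemes give up either probability or fidelity. Heralded hybrid entanglement of light tolerates a lossy channel, but it is probabilistic and has been produced with amplitudes of order one \cite{morin14}. The effect of one photon on a mirror \cite{marshall03,akram13,hong13} can be enlarged by repeating heralded kicks, as shown by Clarke and Vanner for the cat states of a single mirror \cite{clarke19}. However, $n$ kicks then succeed with probability at most $2^{1-n}\eta^n$, where $\eta$ is the optical transmissivity. Deterministic atom-light operations \cite{hacker19,kikura26} led Notarnicola and Filip to a deterministic controlled displacement between a qubit and a remote oscillator \cite{notarnicola26}, which is the closest result to ours. For small loss, the cat state prepared with their best gate has fidelity about $1-|\alpha|(1-\eta)$. Its Wigner negativity disappears at $\eta=(3-\sqrt5)/2\approx0.38$.

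Here we show that loss in the link need not reduce either the probability or the fidelity. For any $g>0$, $\Gamma\geq0$ and $\eta>0$, we generate the state (\ref{target}) with certainty and with $|\alpha|$ as large as desired. The resources added to those of \cite{correa16} are a second ion and a fast coupler for the optomechanical cavity. The price is a number of photons quadratic in $|\alpha|$, and we determine its asymptotic minimum for this kind of cavity.

Several ingredients are known from qubit networks. A ``broker'' qubit can protect a memory from failed attempts \cite{benjamin06}. A weak gate can be teleported with a random sign \cite{cirac01}, also in a loss-tolerant way \cite{baranes25}. Random walks of heralded steps have been used to build two-qubit gates \cite{campbell07,shah13}. Our lower bound adapts the purification argument of lossy phase estimation \cite{escher11,demkowicz14}, and such metrological bounds were linked to the preparation of macroscopic states in \cite{lopez19}. To our knowledge, the exact loss-independent generation of (\ref{target}) and its optimal cost are new.

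Section 2 describes the two stations. In Section 3 we generate the entangled state and find the minimum number of photons, and in Section 4 we quantify the entanglement. Section 5 treats imperfections and concludes. The longer proofs are in the Appendices.

\section{Models for the ionic and the optomechanical stations}

The ionic station sends photons to the optomechanical station, and receives classical messages from it. All the losses that occur before a photon is inside the optomechanical cavity (emission, propagation and loading) are described by a single transmissivity $0<\eta<1$.

\subsection{Trapped ions in a cavity}

The trap holds two ions. The {\it memory ion} has two electronic states $|z\rangle$, $z=\pm1$, with Pauli operator $\hat Z$, and it does not interact with the link. The {\it communication ion} has states $|s\rangle_c$, $s=\pm1$, with Pauli operator $\hat Z_c$, and it is coupled to a cavity. Two emission pulses, each followed by an exchange of its levels, tie the state of this ion to the time bin of a photon \cite{barrett05,ward22}:
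\begin{equation}
|+1\rangle_c\rightarrow|+1\rangle_c|\mbox{early}\rangle,\qquad |-1\rangle_c\rightarrow|-1\rangle_c|\mbox{late}\rangle .\label{emit}
\end{equation}
We separate the bins by half a mechanical period, $T=\pi/\Omega$. Gates between the two ions and the readout of the communication ion are assumed to be available; a node of this kind is reported in \cite{drmota23}.

At the end of the protocol a vibrational mode is cooled through the communication ion. A red sideband $\pi$ pulse \cite{leibfried03} then transfers the memory to this mode, $|z=+1\rangle\rightarrow|0\rangle_v$ and $|z=-1\rangle\rightarrow|1\rangle_v$. It is therefore enough to entangle the memory ion with the mirror.

\subsection{Optomechanical cavity}

The cavity field $\hat A$ and the mirror $\hat B$ have the Hamiltonian
\begin{equation}
\hat H_{om}=\hbar\Omega_c\hat A^\dagger\hat A+\hbar\Omega\hat B^\dagger\hat B-\hbar g\hat A^\dagger\hat A(\hat B+\hat B^\dagger).
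\end{equation}
A fast coupler loads an incoming pulse into the cavity, and light that fails to enter is discarded. The field then leaks at the rate $\Gamma$ into an output line. After a time $T$ the coupler empties whatever is left into the same line, and the next pulse may be loaded. Such catch and release has been demonstrated with microwave cavities \cite{yin13}. We take loading and emptying to be instantaneous; finite durations are treated in Appendix C. Until Section 5, the output line, the detectors and the ionic operations are ideal, and the mirror is undamped.

\subsubsection{Optomechanical cavity with quantum jumps}

We work in the interaction picture with respect to the first two terms of $\hat H_{om}$. Between quantum jumps the evolution is generated by $\hat H_{om}-i\hbar\Gamma\hat A^\dagger\hat A/2$ \cite{plenio98}. If the cavity holds $n$ photons from $\tau$ to $\tau+t$, the known solution \cite{bose97} gives the following operator on the mirror:
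\begin{equation}
\hat{\cal U}_n=e^{-n\Gamma t/2}\,e^{in^2\phi(t)}\,\hat D\bigl(n\,e^{i\Omega\tau}u(t)\bigr),\qquad u(t)=\kappa\,(e^{i\Omega t}-1).\label{nojump}
\end{equation}
Here $\phi(t)=\kappa^2(\Omega t-\sin\Omega t)$, and $\hat D(a)=\exp(a\hat B^\dagger-a^*\hat B)$ obeys
\begin{equation}
\hat D(a)\hat D(b)=e^{i\,{\rm Im}(ab^*)}\hat D(a+b).\label{weyl}
\end{equation}

The damping factor in Eq.~(\ref{nojump}) is a number. Hence the dwell time $t$ of a photon has a distribution $\mu$ that does not depend on the state of the mirror. It has density $\Gamma e^{-\Gamma t}$ for $0<t<T$, and $t=T$ occurs with probability
\begin{equation}
q=e^{-\pi\Gamma/\Omega}.
\end{equation}
A photon loaded at $\tau=0$ gives the kick $u(t)$, with $|u|\leq2\kappa$. A photon loaded at $\tau=T$ gives the opposite kick, with the same amplitude and the same phase $\phi(t)$.

We will need two moments of the kick, and we write $\E$ for classical averages. From $u(t)=ig\int_0^te^{i\Omega\tau}d\tau$ and $|u|^2=-2\kappa\,{\rm Re}\,u$ we find $\bar u\equiv\E u=ig(1+q)/(\Gamma-i\Omega)$ and
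\begin{equation}
m_1\equiv|\bar u|^2=\frac{g^2(1+q)^2}{\Gamma^2+\Omega^2},\qquad m_2\equiv\E|u|^2=\frac{2g^2(1+q)}{\Gamma^2+\Omega^2}.\label{moments}
\end{equation}

\section{Generation of hybrid entanglement through the lossy link}

The output of the early bin is delayed by $T$ and combined with that of the late bin in a $50:50$ beam-splitter, whose optical phase is fixed. Two time-resolving photodetectors, labelled $r=\pm1$, follow the beam-splitter. A click reveals the dwell time $t$, but not the bin.

\subsection{Ion-mirror entanglement: a single round}

A round starts at a multiple of the mechanical period. The communication ion is prepared in $(|+1\rangle_c+|-1\rangle_c)/\sqrt2$ and emits a photon according to Eq.~(\ref{emit}). The memory ion and the mirror may be in any joint state.

With probability $1-\eta$ the photon is lost and there is no click. The optomechanical cavity has remained empty, and the memory ion has not interacted with anything. We reset the communication ion, and the round acts as the identity.

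If detector $r$ clicks with dwell time $t$, Eq.~(\ref{nojump}) shows that the state is multiplied by
\begin{equation}
\frac{1}{2}\sqrt{\eta\,\mu(t)}\,e^{i\phi(t)}\Bigl[|+1\rangle_c\,\hat D\bigl(u(t)\bigr)+r\,|-1\rangle_c\,\hat D\bigl(-u(t)\bigr)\Bigr].\label{click}
\end{equation}
Only after learning of the click do we involve the memory. We measure the parity $\hat Z_c\hat Z$, by a controlled-NOT gate from the memory to the communication ion followed by a readout of the latter. The outcome $y=\pm1$ selects the term with $s=yz$. For $r=-1$ this term carries the extra factor $y\hat Z$, which we remove by applying $\hat Z$. Up to a global phase, the operator acting on the memory and the mirror is then
\begin{equation}
\hat K_{r,t,y}=\frac12\sqrt{\eta\,\mu(t)}\;\hat D\bigl(y\,u(t)\hat Z\bigr).\label{kraus}
\end{equation}

This operator is proportional to a unitary. The outcomes are therefore independent of the state: $t$ has the distribution $\mu$, and $y$ is an independent fair sign. We cannot choose this sign, because the photon carried no information about the memory. That is also why its loss is harmless.

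\subsection{Ion-mirror entanglement: repeated rounds}

Since $\hat Z^2=1$, Eq.~(\ref{weyl}) gives $\hat D(a\hat Z)\hat D(b\hat Z)=\hat D((a+b)\hat Z)$ up to a {\it global} phase. After $j$ clicks, and any number of lost photons, the total operation is thus
\begin{equation}
\hat D(\alpha_j\hat Z),\qquad \alpha_j=\sum_{i=1}^jy_i\,u(t_i).\label{walk}
\end{equation}
The amplitude $\alpha_j$ is known at the ionic station. It performs a random walk in the complex plane, with independent symmetric steps of mean square $m_2$. We choose $\beta>0$ and stop at the first click $\nu$ for which $|\alpha_\nu|\geq\beta$. The final amplitude $\alpha=\alpha_\nu$ satisfies
\begin{equation}
\beta\leq|\alpha|\leq R\equiv\beta+2\kappa .
\end{equation}

To see that the walk ends, note that $|\alpha_j|^2-jm_2$ is a martingale. For every $J$ this gives
\[
m_2\,\E\min(\nu,J)=\E|\alpha_{\min(\nu,J)}|^2\leq R^2 .
\]
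Letting $J\rightarrow\infty$, we find that $\nu$ is finite with probability one and that $m_2\E\nu=\E|\alpha|^2$. Each click takes $1/\eta$ rounds on average, so the mean number $N$ of photons sent obeys
\begin{equation}
\frac{\beta^2}{\eta\,m_2}\leq N\leq N_+\equiv\frac{(\beta+2\kappa)^2\,(\Gamma^2+\Omega^2)}{2\eta\,g^2(1+q)}.\label{cost}
\end{equation}
The same upper bound holds for a walk started at any point of the disc $|\alpha_j|<\beta$. By Markov's inequality, each group of $\lceil2N_+\rceil$ rounds ends the walk with probability at least $1/2$. The probability of needing more than $k$ such groups is at most $2^{-k}$.

Now let the memory start in $(|+1\rangle+|-1\rangle)/\sqrt2$ and the mirror in its ground state. Applying Eq.~(\ref{walk}) and the final sideband pulse gives $|\Psi_\alpha\rangle$. Free rotation of the mirror brings the known phase of $\alpha$ to any desired value.

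We have thus shown that {\it for all $g>0$, $\Gamma\geq0$, $\eta>0$ and $\beta>0$, the scheme produces exactly the state (\ref{target}), with a known amplitude $\beta\leq|\alpha|\leq\beta+2\kappa$, with probability one and at the cost (\ref{cost})}. No run is discarded, and neither the memory nor the mirror is ever reset.

\subsection{Minimum number of photons}

One may wonder whether a cleverer protocol could avoid the diffusive cost $\beta^2$. We consider every protocol of the following kind.
\begin{itemize}
\item[(i)] The mirror starts in a coherent state. It is acted on only by its free evolution, by known displacements, and by pulses loaded one after another as in Section 2.2, each of which has just crossed the loss $\eta$.
\item[(ii)] A pulse may be in any state, with any number of photons. It may be entangled with the ions, with ancillas and with earlier output light. Arbitrary joint operations and measurements on these systems are allowed between pulses.
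\item[(iii)] The loading times, the displacements and the decision to stop may depend on all previous outcomes.
\end{itemize}
Let $N$ be the mean total number of photons sent into the link. Suppose that the protocol declares success with probability $P_s$, and that it then has mean fidelity $F$ with a state $|\Psi_\alpha\rangle$, $|\alpha|\geq\beta$, where $\alpha$ may depend on the outcomes. We prove in Appendix A that
\begin{equation}
N\geq\frac{P_s}{\sigma^2}\Bigl[\max\bigl\{0,\;\beta(2F-1)-\sqrt{1-F}\bigr\}\Bigr]^2,\qquad \sigma^2=\eta\,m_2+\frac{\eta^2}{1-\eta}\,m_1 .\label{lower}
\end{equation}
The reason is that the lost photons allow the environment to estimate the total kick. Each photon sent adds only $\sigma^2$ to the mean square error of this estimate, whereas the two components of (\ref{target}) require an error of at least $\beta^2$.

Exact generation therefore costs $N/P_s\geq\beta^2/\sigma^2$ photons per success, so post-selection does not help. Since $m_1\leq m_2$, the two-ion scheme exceeds this bound by a factor of at most $(1+2\kappa/\beta)^2/(1-\eta)$. It is nearly optimal for a very lossy link and $\beta\gg\kappa$.

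The remaining factor can be removed with more communication ions. In Appendix B we send trains of photons with correlated time bins. The state is still generated exactly and with probability one, and the mean square step per photon tends to $\sigma^2$. Together with Eqs.~(\ref{moments}) and (\ref{lower}), this shows that {\it the minimum mean number of photons for exact generation, among the protocols (i)--(iii), is}
\begin{equation}
N_{\min}=\bigl[1+o(1)\bigr]\;\frac{1-\eta}{\eta}\;\frac{\Gamma^2+\Omega^2}{g^2\,(1+q)(2-\eta+\eta q)}\;\beta^2\label{optimal}
\end{equation}
{\it as $\beta/\kappa\rightarrow\infty$ at fixed $\eta$.} This limit covers both a large amplitude and a weak coupling. For $\Gamma=0$ the leading term is $(1-\eta)\beta^2/(4\eta\kappa^2)$, and for $\Gamma\gg\Omega$ it is $(1-\eta)\beta^2\Gamma^2/[\eta(2-\eta)g^2]$.

\section{Degree of Entanglement}

We use the negativity \cite{vidal02}, normalized as ${\cal N}=\|\rho^{T_v}\|_1-1$, which equals one for a Bell state. The reduced ionic state of $|\Psi_\alpha\rangle$ has eigenvalues $(1\pm e^{-2|\alpha|^2})/2$. Every run of our scheme therefore gives
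\begin{equation}
{\cal N}=\sqrt{1-e^{-4|\alpha|^2}}\geq\sqrt{1-e^{-4\beta^2}},
\end{equation}
whatever the values of $g$, $\Gamma$ and $\eta$.

In the states of \cite{correa16} the two coherent components are $2\kappa$ apart, so that ${\cal N}\leq\sqrt{1-e^{-4\kappa^2}}\leq2\kappa$. (Their negativity cannot depend on the initial coherent amplitude of the mirror, contrary to what is stated there, because changing that amplitude is a local unitary operation.) For the values $\kappa=0.5$ and $\Gamma=0.05\,\Omega$ used in that work, ${\cal N}<0.80$. With the same values Eq.~(\ref{moments}) gives $m_2\approx0.925$. Choosing $\beta=2$, we reach ${\cal N}>1-10^{-7}$ after fewer than ten clicks on average.

The operation (\ref{walk}) does not depend on the initial state, so the mirror need not be in its ground state. For a thermal state with $\bar n$ phonons we show in Appendix C that every run gives
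\begin{equation}
{\cal N}\geq1-\frac32\,{\rm erfc}\left(\frac{\sqrt2\,\beta}{\sqrt{2\bar n+1}}\right).\label{thermal}
\end{equation}
The negativity can thus be brought arbitrarily close to one at any initial temperature, with a number of photons that grows linearly in $\bar n$.

\section{Discussion and conclusions}

We have shown that hybrid ion-mirror entanglement of arbitrary amplitude can be generated exactly and deterministically through any lossy link, and we have found its optimal photon cost. Measuring the ion in the basis $(|0\rangle_v\pm|1\rangle_v)/\sqrt2$ leaves the mirror in a pure even or odd cat state. Its Wigner negativity thus survives at every $\eta>0$, in contrast with the threshold $\eta\approx0.38$ of \cite{notarnicola26}. That gate, on the other hand, needs only a linearized coupling and one or two uses of the channel. Compared with heralded growth \cite{clarke19}, the cost changes from exponential to quadratic in the number of kicks that make up the separation. For example, take kicks of modulus $0.1$ ($\Gamma=0$, $\kappa=0.05$) and $\beta=2$. Our walk takes $400$ clicks on average, while $40$ kicks heralded as in \cite{clarke19} succeed with probability below $2^{-39}$ even without loss.

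The scheme is not immune to local imperfections. A photon that enters the cavity and then escapes detection leaves an unknown kick. Let $\eta_d$ be the efficiency of the output line and the detectors, and set $\epsilon=(1-\eta_d)/\eta_d$. Let an isotropic random force add $h$ phonons to the mirror, on average, during the whole run. Finally, let $p$ bound the probability of a fault per click, including gate errors, dark counts and memory errors. We show in Appendix C that the two-ion scheme, started from the ground state, has mean fidelity
\begin{equation}
F\geq1-\epsilon R^2(1+2\zeta R^2)-h\,(1+2R^2)-\frac{pR^2}{m_2},\qquad \zeta=1-\frac{|\E u^2|^2}{m_2^2}.\label{imperfect}
\end{equation}
The number $\zeta\in[0,1]$ measures how far the kicks are from being collinear. It vanishes for $\Gamma=0$ and behaves as $3\Omega^2/\Gamma^2$ for $\Gamma\gg\Omega$. The detection term does not depend on $\eta$, and it does not grow at weak coupling. In the example of Section 4, $\zeta\approx0.075$ and this term is below $22\,\epsilon$.

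The entanglement is more robust than the fidelity. For $h=p=0$ and a thermal initial state, the mean negativity obeys
\begin{equation}
\E\,{\cal N}\geq1-\frac{3}{2\beta^2}\left(\frac{2\bar n+1}{4}+\epsilon R^2\right)-4\epsilon\zeta R^4 .\label{robust}
\end{equation}
For $\Gamma=0$ the right-hand side tends to $1-3\epsilon/2$ at large amplitude.

The main practical limitation is time. Each round must wait for a classical message, so a lossy link and a weak coupling increase $h$ and the error term $pR^2/m_2$. Together with a fast optical coupler, these are demanding requirements, and we do not claim that present devices meet them. We also stress that Eq.~(\ref{optimal}) is an optimum within the class (i)--(iii). That class excludes squeezing of the mirror, slow detuned pulses that amplify its motion, and re-injection of light into the cavity with a loss smaller than that of the link. These resources may lower the cost, and we leave their optimal use open.

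\appendix

\section{Lower bound on the number of photons}

{\it Action of one pulse.} Consider a pulse with $n$ photons, loaded at time $\tau$. Each photon is lost independently with probability $1-\eta$. Let $l$ be the number lost. By Eq.~(\ref{nojump}), the other $k=n-l$ photons leave the cavity after independent dwell times $t_1,\dots,t_k$ with distribution $\mu$. Multiplying the operators (\ref{nojump}) between the jumps, we find that the mirror is displaced by $e^{i\Omega\tau}\sum_iu(t_i)$, up to a phase.

Different values of $l$, or different lists of times, correspond to orthogonal states of the lost and outgoing light, and together they determine $n$. Hence coherences between different $n$ do not contribute to the joint statistics of $l$ and the mirror. This holds even if the pulse is entangled with the mirror or with other systems.

{\it The estimate of the environment.} We may suppose that the environment measures $l$ for every pulse, since this does not affect the protocol. Define a classical amplitude $C$, initially equal to the coherent amplitude of the mirror. Every known displacement is added to $C$, and every pulse adds $e^{i\Omega\tau}c\,l$, where $c=\eta\bar u/(1-\eta)$. Let
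\begin{equation}
V=\E\,\bigl\langle(\hat B-C)^\dagger(\hat B-C)\bigr\rangle ,
\end{equation}
where the quantum average is conditioned on all outcomes and on all the numbers $l$. Initially $V=0$. Known displacements leave $V$ unchanged. So do all operations on other systems, because we average over their outcomes.

A pulse with $n$ photons replaces $\hat B-C$ by $\hat B-C+e^{i\Omega\tau}\sum_{i=1}^nY_i$. The $Y_i$ are independent, and each equals $u(t)$ with probability $\eta$ and $-c$ otherwise. By the choice of $c$,
\begin{equation}
\E Y_i=0,\qquad \E|Y_i|^2=\eta\,m_2+(1-\eta)|c|^2=\sigma^2 .
\end{equation}
The cross term in $V$ vanishes for every $n$, so the pulse increases $V$ by $\sigma^2$ times its mean photon number. Truncate the protocol after $J$ pulses, leaving untouched the runs that have already stopped. Then, for every $J$,
\begin{equation}
V\leq\sigma^2N.\label{Vbound}
\end{equation}

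{\it States close to the target.} Let $|\psi\rangle$ purify an ion-mirror state that has fidelity $F'$ with $|\Psi_\alpha\rangle$. Write $|z\rangle$ also for the two vibrational states, and let $\hat\Pi$ project onto the two vectors $|z\rangle|z\alpha\rangle_m$. Call $p_\pm$ their populations in $|\psi\rangle$. From $\langle a|\hat B=a\langle a|+\langle1|\hat D^\dagger(a)$, where $\langle1|$ is the one-phonon state, we have
\begin{equation}
\hat\Pi(\hat B-C)=(\alpha\hat Z-C)\hat\Pi+\sum_{z}|z\rangle\langle z|\otimes|z\alpha\rangle\langle1|\hat D^\dagger(z\alpha).
\end{equation}
The last operator has norm one and vanishes on the range of $\hat\Pi$. Therefore
\begin{equation}
\|(\hat B-C)\psi\|\geq\sqrt{p_+|\alpha-C|^2+p_-|\alpha+C|^2}-\sqrt{1-p_+-p_-}\,.
\end{equation}
Minimizing over $C$ and using $p_++p_-\leq1$, we see that the first root is at least $2|\alpha|\sqrt{p_+p_-}$. Moreover
\[
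F'\leq\tfrac12\bigl(\sqrt{p_+}+\sqrt{p_-}\bigr)^2\leq\min\bigl\{\tfrac12+\sqrt{p_+p_-},\;p_++p_-\bigr\}.
\]
It follows that, for every $C$ and every $|\alpha|\geq\beta$,
\begin{equation}
\bigl\langle(\hat B-C)^\dagger(\hat B-C)\bigr\rangle\geq f(F')\equiv\Bigl[\max\bigl\{0,\beta(2F'-1)-\sqrt{1-F'}\bigr\}\Bigr]^2 .
\end{equation}

We apply this inequality to the runs that have succeeded within $J$ pulses, use Eq.~(\ref{Vbound}), and let $J\rightarrow\infty$ by monotone convergence. The result is $\sigma^2N\geq P_s\,\E[f(F')\,|\,\mbox{success}]$. The function $f$ is convex, being the square of a nonnegative convex function. Jensen's inequality then gives Eq.~(\ref{lower}).

\section{Generation with correlated photons}

{\it Preparation of a train.} Take $L$ communication ions and set $M=\sqrt L$. Let $\theta\in[-1,1]$ be a random variable such that $(1+\theta)/2$ has the distribution ${\rm Beta}(M,M)$. Prepare the ions in the pure state
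\begin{equation}
\sum_{s_1,\dots,s_L}\Bigl[\E_\theta\prod_{i=1}^L\frac{1+\theta s_i}{2}\Bigr]^{1/2}|s_1,\dots,s_L\rangle_c .
\end{equation}
Each ion emits one photon, in successive mechanical periods. The pattern of clicks, their times and the detectors that fire are independent of the $s_i$.

We measure $s_i$ for every lost photon, and find $l_\pm$ outcomes equal to $\pm1$. Given these outcomes, $(1+\theta)/2$ has the posterior distribution ${\rm Beta}(M+l_+,M+l_-)$. Let ${\bf s}$ be the string of the other $k$ ions, and let $P_1({\bf s})$ be its conditional distribution. The signs due to the detectors and the phases from Eq.~(\ref{weyl}) are known functions of ${\bf s}$, so a diagonal gate on the ions removes them. The normalized conditional operation is then
\begin{equation}
\sum_{\bf s}\sqrt{P_1({\bf s})}\,|{\bf s}\rangle_c\,\hat D\bigl(X({\bf s})\bigr),\qquad X({\bf s})=\sum_{i=1}^ks_i\,u(t_i).
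\end{equation}

{\it Transfer to the memory.} Let $P_2({\bf s},{\bf s}')$ be a joint distribution whose two marginals equal $P_1$. In place of the parity measurement we use the measurement operators
\begin{equation}
\sqrt{\frac{P_2({\bf s},{\bf s}')}{P_1({\bf s})}}\;|+1\rangle\langle+1|\otimes{}_c\langle{\bf s}|+\sqrt{\frac{P_2({\bf s},{\bf s}')}{P_1({\bf s}')}}\;|-1\rangle\langle-1|\otimes{}_c\langle{\bf s}'| .
\end{equation}
They act only on the ions, and they are complete because of the marginal conditions. The outcome $({\bf s},{\bf s}')$ has probability $P_2({\bf s},{\bf s}')$, whatever the state of the memory and the mirror. It displaces the mirror by $X({\bf s})$ if $z=+1$, and by $X({\bf s}')$ if $z=-1$. After a known displacement of the mirror and a known phase gate on the memory, the train has implemented exactly
\begin{equation}
\hat D(\Delta\hat Z),\qquad \Delta=\tfrac12\bigl[X({\bf s})-X({\bf s}')\bigr],\qquad|\Delta|\leq2\kappa L .
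\end{equation}

We now choose $P_2$. Let $Q$ be the quantile function of the posterior distribution of $\theta$. Take independent uniform variables $U\in(0,1)$ and $\xi_i\in[-1,1]$, and set
\begin{equation}
\theta=Q(U),\quad\theta'=Q(1-U),\quad s_i={\rm sgn}(\theta+\xi_i),\quad s_i'={\rm sgn}(\theta'-\xi_i).
\end{equation}
Both strings have the distribution $P_1$. The substitution $(U,\xi_i)\rightarrow(1-U,-\xi_i)$ exchanges them, so $\Delta$ is symmetric.

{\it Size of the step.} Given $\theta$ and $\theta'$, the variables $(s_i-s_i')/2$ are independent, with mean $(\theta-\theta')/2$ and mean square $1-|\theta+\theta'|/2$. The dwell times are independent of them. Hence
\begin{equation}
\frac{\E|\Delta|^2}{L}=m_2\,\E\left[\frac kL\Bigl(1-\frac{|\theta+\theta'|}{2}\Bigr)\right]+m_1\,\E\left[\frac{k(k-1)}{L^2}\,\frac{L(\theta-\theta')^2}{4}\right].\label{train}
\end{equation}
The two averages on the right depend only on $L$ and $\eta$.

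Let $L\rightarrow\infty$. Unconditionally, $\theta$ and $\theta'$ have mean zero and variance $1/(2M+1)$, so both tend to zero in probability. Also $k/L\rightarrow\eta$ and $l_\pm/L\rightarrow(1-\eta)/2$ in probability. The posterior variance $v$ of $\theta$ therefore satisfies
\begin{equation}
Lv=\frac{4L\,(M+l_+)(M+l_-)}{(2M+l_++l_-)^2\,(2M+l_++l_-+1)}\longrightarrow\frac{1}{1-\eta}.
\end{equation}
A standardized Beta distribution tends to the normal distribution when both parameters diverge. Thus $(\theta-\theta')/(2\sqrt v)\rightarrow Q_0(U)$ in probability, where $Q_0$ is the standard normal quantile function. Since $\E\,Q_0(U)^2=1$, Fatou's lemma shows that the two averages in Eq.~(\ref{train}) have lower limits of at least $\eta$ and $\eta^2/(1-\eta)$, respectively. That is, $\E|\Delta|^2\geq[1-o(1)]L\sigma^2$.

Successive trains give independent symmetric steps. The martingale argument of Section 3.2 applies, and the state is generated exactly with
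\begin{equation}
N\leq\frac{L\,(\beta+2\kappa L)^2}{\E|\Delta|^2}.
\end{equation}
Choosing $L=\lceil\sqrt{\beta/\kappa}\,\rceil$ gives $N\leq[1+o(1)]\beta^2/\sigma^2$, which completes the proof of Eq.~(\ref{optimal}).

\section{Thermal states and imperfections}

{\it Unknown kicks.} An undetected photon that entered the cavity gives the mirror a kick $w=s\,u(t)$. As the communication ion is then discarded, $s$ is a fair random sign. On average there are $\epsilon$ such kicks before each click. The random force gives further kicks. Given the record of the clicks, all these kicks are uncorrelated and have mean zero.

By Eq.~(\ref{weyl}), $\hat D(w)\hat D(a\hat Z)=e^{2i\hat Z\,{\rm Im}(wa^*)}\hat D(a\hat Z)\hat D(w)$. Moving all unknown kicks to the beginning, we obtain, up to a global phase, the total operation
\begin{equation}
e^{i\Theta\hat Z}\hat D(\alpha\hat Z)\hat D(W),\qquad W=\sum w,\qquad\Theta=2\sum{\rm Im}(w\,a_w^*).\label{noisy}
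\end{equation}
Here $a_w$ is the controlled amplitude at the time of the kick $w$, and $|a_w|\leq R$. Since $m_2\E\nu\leq R^2$,
\begin{equation}
\E|W|^2\leq\epsilon R^2+h,\qquad \E\Theta^2\leq4\epsilon\,\E\sum_{j<\nu}\chi(\alpha_j)+2hR^2,
\end{equation}
where $\chi(a)=\E[{\rm Im}(ua^*)]^2$ and the sum starts at $\alpha_0=0$.

To bound this sum, regard $a$ and the step $\Delta=yu$ as real plane vectors, and let ${\sf S}=\E\,\Delta\Delta^{\sf T}$. Then ${\rm tr}\,{\sf S}=m_2$, $4\det{\sf S}=\zeta m_2^2$ and $\chi(a)=a^{\sf T}{\rm adj}({\sf S})\,a$. Consider $G(a)=\chi(a)(R^2-|a|^2)$, which is nonnegative along the walk and vanishes at the origin. Terms odd in $\Delta$ average to zero, so
\begin{eqnarray}
\E\,G(a+\Delta)-G(a)&=&2(R^2-3|a|^2)\det{\sf S}-m_2\chi(a)-\E\bigl[\chi(\Delta)|\Delta|^2\bigr]\nonumber\\
&\leq&\tfrac12\zeta m_2^2R^2-m_2\chi(a).
\end{eqnarray}
Summing up to the stopping time gives $\E\sum_{j<\nu}\chi(\alpha_j)\leq\frac12\zeta m_2R^2\,\E\nu\leq\frac12\zeta R^4$. Hence
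\begin{equation}
\E\Theta^2\leq2\epsilon\zeta R^4+2hR^2 .
\end{equation}

{\it Fidelity.} For a mirror initially in its ground state, the operation (\ref{noisy}) gives the fidelity $e^{-|W|^2}\cos^2\Theta\geq1-|W|^2-\Theta^2$. The probability that some fault occurs is at most $p\,\E\nu\leq pR^2/m_2$. Adding these contributions proves Eq.~(\ref{imperfect}). The quoted values of $\zeta$ follow from
\begin{equation}
\E u^2=2i\kappa g\left[\frac{1-q}{\Gamma-2i\Omega}-\frac{1+q}{\Gamma-i\Omega}\right].
\end{equation}

{\it Negativity.} Rotate the phase space so that $\alpha>0$, and let $\hat x=(\hat B+\hat B^\dagger)/2$. Apply to the mirror the local isometry
\[
|x\rangle\rightarrow|{\rm sgn}\,x\rangle\,|x-\alpha\,{\rm sgn}\,x\rangle ,
\]
which extracts a qubit. Let $\psi(x)$ be a pure component of the initial state of the mirror, after the displacement $\hat D(W)$. Projecting the memory and the extracted qubit onto $(|+1,+1\rangle+|-1,-1\rangle)/\sqrt2$ leaves the wave function $\psi(x)\cos\Theta$ for $|x|<\alpha$, and $\psi(x)e^{\pm i\Theta}/2$ otherwise. The fidelity with this Bell state is thus
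\begin{equation}
F_B=(1-P_x)\cos^2\Theta+\tfrac14P_x\geq1-\Theta^2-\tfrac34P_x ,
\end{equation}
where $P_x$ is the probability of $|x|\geq\alpha$ in the displaced initial state.

Local operations do not increase the negativity, and a two-qubit state with Bell fidelity $F_B$ has ${\cal N}\geq2F_B-1$ \cite{vidal02}. The isometry depends only on the known amplitude $\alpha$, so we may average $F_B$ over the unknown kicks. In a thermal state, $x$ is Gaussian with variance $(2\bar n+1)/4$. For $W=\Theta=0$ this gives Eq.~(\ref{thermal}). In general Markov's inequality gives $P_x\leq[(2\bar n+1)/4+|W|^2]/\beta^2$, and Eq.~(\ref{robust}) follows.

{\it Finite switching time.} Suppose finally that each loading and each emptying takes a time $\tau_s$, with all else ideal and the mirror initially in its ground state. Consider the fictitious evolution in which $g$ is set to zero during these intervals. Its two bins are still copies of each other shifted by $T$, and the time of a click still determines the kick. Sections 3.1 and 3.2 therefore apply to it, with a slightly modified $u(t)$ and $\mu$.

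In this evolution the cavity holds at most one photon. The mirror is in coherent states of amplitude at most $R$, labelled by orthogonal states of the other systems. The omitted coupling, applied to such a state, has norm at most $\hbar g(2R+1)$. There are four switching intervals per round, so by Duhamel's formula the true and fictitious state vectors differ after $J$ rounds by at most $4Jg\tau_s(2R+1)$. Since the number of rounds has an exponential tail, the error tends to zero with $\tau_s$.

\end{document}
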